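# Constrained Paths Parameterized Above the Walk Distance: A Dichotomy for All Regular Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a waiting-time bound, a parity condition, or any other finite-state constraint, a shortest walk is easy to compute, but finding a path is often NP-hard. The length $d$ of a shortest walk is a lower bound on the length $k$ of a path. We determine which of these lower bounds make the problem fixed-parameter tractable in $k-d$. Let $L$ be a regular language, and consider digraphs in which each arc carries at most one letter. If $L$ has a decidable property that we call *skip-or-copy*, then the existence of a path of length at most $k$ spelling a word of $L$ can be decided in deterministic $2^{O((k-d)^3)}|I|^{O(1)}$ time. This holds even if the path must also be accepted by an automaton given in the input $I$. For every other regular language, the problem is NP-hard already for $k=d$. The tractable cases include even paths in digraphs, any fixed number of disjoint paths in digraphs, and any fixed number of disjoint restless temporal paths.

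## 1 Introduction

An infection that confers immunity never returns to a former host, and each host passes it on only for a limited time. Its route through a contact network is therefore a *$\delta$-restless temporal path*. No vertex repeats, and each time stamp exceeds the previous one by at least $0$ and at most $\delta$. Restless walks can be found in polynomial time, but finding restless paths is NP-hard [9]. The same gap between walks and paths occurs in digraphs for routes of even length [13] and for routes through a given vertex [11].

One may hope that a path is easy to find when it is not much longer than a shortest walk. Zschoche [20] examined this for restless paths and three lower bounds. The problem is fixed-parameter tractable above the static distance and above the temporal distance. Above the length of a shortest restless walk, it is NP-hard for a constant value of the parameter. We ask what separates the usable lower bounds from the others.

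Fix a regular language $L\subseteq\Sigma^*$.

> **Short $L$-Path**
>
> **Input:** A digraph $G$ in which each arc carries one letter of $\Sigma$ or no letter, vertices $s$ and $z$, an integer $k$, and a nondeterministic finite automaton $\mathcal A$ whose alphabet is the arc set of $G$.
>
> **Question:** Is there an $s$-$z$ path of length at most $k$ that spells a word of $L$ and is accepted by $\mathcal A$?

An *$L$-walk* is an $s$-$z$ walk that spells a word of $L$. The *walk distance* $d$ is the minimum length of an $L$-walk. Thus $L$ selects the lower bound, and $\mathcal A$ expresses any further requirement. With time stamps as letters, the three bounds above come from the languages of all words, of non-decreasing words, and of restless words.

**Our contributions.** Let $M$ be the syntactic monoid of $L$. For $g\in M$, we write $g\in L$ if $g$ is the image of a word of $L$. We call $L$ *skip-or-copy* if, for all $u,v,w\in M$ and all idempotents $e\in M$,

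$$
\begin{aligned}
uevw\in L&\implies uew\in L\ \text{ or }\ uevew\in L, &&\text{(C1)}\\
uvew\in L&\implies uew\in L\ \text{ or }\ uevew\in L. &&\text{(C2)}
\end{aligned}
$$

Informally, take a repeatable factor $e$ of an accepted word and any other point of that word. Either the part between them can be skipped, or $e$ can be copied to that point. The property is decidable because $M$ is finite.

**Theorem 1.** *Let $L$ be a regular language.*

1. *If $L$ is skip-or-copy, then Short $L$-Path can be solved deterministically in $2^{O((k-d)^3)}|I|^{O(1)}$ time on input $I$. The hidden constants depend only on $L$.*
2. *Otherwise, Short $L$-Path is NP-hard, even if $k=d$ and $\mathcal A$ accepts everything.*

Languages closed under deleting letters, such as the non-decreasing words, always allow skipping. Finite languages, commutative languages, languages recognized by groups, and languages closed under inserting letters always allow copying. The $1$-restless words over $\{1,2,3\}$ are not skip-or-copy: $123$ is restless, but $13$ and $1213$ are not.

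**Corollary 2.** *The following problems, each with length bound $k$, are fixed-parameter tractable in $k-d$.*

1. *For fixed $r$, finding vertex-disjoint paths of total length at most $k$ between $r$ terminal pairs of a digraph. Here $d$ is the sum of the $r$ distances.*
2. *The same problem for $\delta$-restless temporal paths, with distances taken in the underlying graph. Both $\delta$ and the lifetime are part of the input.*
3. *For a fixed finite group, finding a directed $s$-$z$ path whose arc labels have a prescribed product, for example a path of even length. Here $d$ is the length of a shortest such walk.*

We are not aware of earlier fixed-parameter algorithms for these problems in this generality.

The algorithm rests on a structural fact. For a skip-or-copy language, a nearly shortest $L$-walk can only intersect itself in a tree-like pattern. This lets us cancel all self-intersecting walks by inclusion–exclusion, although there are exponentially many patterns.

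Theorem 1 has two limitations. Its hardness part uses unlabelled arcs. Also, our proof gives no explicit bound on the exponent of $|I|$. Some dependence of this exponent on $L$ is unavoidable unless FPT = W[1], since Corollary 2(1) with $k=d$ is W[1]-hard in $r$ [14]. For one restless path above the temporal distance, the algorithm of [20] is faster than ours and allows unbounded lifetime.

**Further related work.** Mendelzon and Wood [16] initiated the study of paths under regular constraints. Bagan et al. [4] classified the languages for which this problem is polynomial-time solvable. Parameterization above the distance is due to Bezáková et al. [6], whose exact detour problem corresponds to $L=\Sigma^*$.

The case $k=d$ of Corollary 2(1) is the directed disjoint shortest paths problem. Bérczi and Kobayashi [5] solved it for $r=2$. It was recently solved for every fixed $r$ by Cao et al. [8], Amiri [3], and Lochet et al. [15]. These algorithms use that all paths are shortest in one common metric. A regular constraint need not provide such a metric, and we use a different method.

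Inclusion–exclusion over coincidences of vertices is standard in subgraph counting [10], and Akmal et al. [1] subtract intersecting pairs to detect two disjoint shortest paths. Our grids resemble the long path property of permutation classes [12]. We also use the separator recursion of Robertson and Seymour [18], color-coding [2], and random separation [7].

## 2 Preliminaries

**Walks and values.** Digraphs may have parallel arcs. A walk $W$ of length $n$ has *positions* $0,\dots,n$, and $W[x,y]$ is its subwalk from position $x$ to position $y$. The *value* of a walk is the image in $M$ of the word it spells. The *prefix value* and *suffix value* of $x$ are the values of $W[0,x]$ and $W[x,n]$. The existence of a walk with given ends, value, and polynomially bounded length can be tested in polynomial time in the product $G\times M$.

Replacing a subwalk of an $L$-walk by a walk with the same ends is *legal* if the result is an $L$-walk. In an $L$-walk of length at most $d+\ell$, a legal replacement saves at most $\ell$ arcs.

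Positions $x\le x'$ are *similar* if they have the same prefix value and the same suffix value, and the value of $W[x,x']$ is idempotent.

**Proposition 3** (Simon [19])**.** *Every nonempty sequence over $M$ is the leaf sequence of an ordered tree of height $O(|M|)$ with the following property. If a node has at least three children, then the products of the leaves below its children all equal one idempotent.*

**Lemma 4.** *The indices of any sequence $g_1,\dots,g_n$ over $M$ can be colored with a number of colors depending only on $M$ so that the following holds for equally colored $i<i'$. We have $g_i=g_{i'}$, the products before $i$ and before $i'$ agree, and so do the products after them. Moreover, $g''g_{i+1}\cdots g_{i'-1}g'$ is idempotent whenever $g_i=g'g''$.*

*Proof.* Take the tree of Proposition 3. The color of $i$ records $g_i$ and the following data for each node on the path from the root to $i$: the parity of its index among its siblings, and the products of its leaves to the left and to the right of $i$.

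Two equally colored leaves descend from children of their lowest common ancestor that have equal parity. So another child lies between these two, and all children have the same idempotent product $e$. Let $a,b$ be the recorded left and right products of the two children. Then $ag'g''b=e$, and the element in question is $g''beag'$, which is idempotent. ∎

In particular, if we color each position of a walk like the arc that leaves it, then equally colored positions are similar.

**Diagrams.** A *diagram* is a finite linear order of points together with a set of pairs of points, called *links*. We view it as a multigraph whose edges are the links and the pairs of consecutive points. The diagram of a walk consists of its positions, with a link between any two that carry the same vertex.

Let $\partial S$ be the set of edges with exactly one end in $S$. A set $Y$ of points is *well-linked* if
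$$|\partial S|\ge\min\{|Y\cap S|,\,|Y\setminus S|\}\quad\text{for all sets }S.$$

A *$(p,m)$-grid* consists of $p$ pairwise disjoint intervals, called *rows*, which may appear in any order. Each row contains $m$ pairwise disjoint intervals, called *cells*, numbered from left to right or from right to left. For all $j<p$ and $i\le m$, a *chosen link* joins cell $i$ of row $j$ to cell $i$ of row $j+1$. The cells numbered $i$ form *column* $i$. Discarding columns leaves a grid.

## 3 The Algorithm

In this section, $L$ is skip-or-copy, and we prove Theorem 1(1). Section 3.1 shows that a diagram with well-ordered links and a large well-linked set contains a grid. Section 3.2 shows that a grid in an $L$-walk yields a shortcut. Section 3.3 gives a dynamic program that counts conflict-free objects when large well-linked sets do not occur. Section 3.4 combines the three and removes the dependence of the exponent on $k-d$.

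### 3.1 Well-Linked Sets Force Grids

A partial injection $f$ on a linear order is *lexicographic* if there are an injective *key* $\kappa\colon\operatorname{dom}f\to\mathbb Z^4$ and four signs with the following property. If the keys of $x$ and $x'$ first differ in coordinate $j$, then

- $x<x'$ if and only if $\kappa_j(x)<\kappa_j(x')$, and
- $f$ preserves or reverses the order of $x$ and $x'$ according to the $j$-th sign.

The inverse of $f$ is lexicographic too: multiply each coordinate of the key by its sign.

**Lemma 5.** *For all $c,p,m$ there is a number $b$ with the following property. Suppose that the links of a diagram are the pairs $\{x,f(x)\}$ of $c$ lexicographic maps $f$. If the diagram has a well-linked set of size $b$, then it contains a $(p,m)$-grid.*

*Proof.* Suppose that there is a counterexample for every $b$, and take their ultraproduct over a non-principal ultrafilter. As usual, a set is *internal* if it is an ultraproduct of sets. By Łoś's theorem, we obtain a linear order with $c$ lexicographic maps, now with nonstandard keys, and with no $(p,m)$-grid. It has an infinite internal set $Y$ that is well-linked with respect to internal sets $S$. Every nonempty internal set has a first and a last point. Below, a *map* is one of the $c$ maps or one of their inverses.

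*Large sets.* For an internal set $Z$, let
$$\rho(Z):=\min\{|\partial S|+|S\cap Y| : S\supseteq Z\text{ internal}\}.$$
Call $Z$ *small* if $\rho(Z)$ is finite, and *large* otherwise. The set $Y$ is large. Finite sets are small, since degrees are bounded. Finite unions of small sets are small, and so are images of small sets under maps. We need two further facts.

(i) *If the ends of the edges in $\partial S$ form a small set, then $S$ or its complement is small.*

Let $S_0$ contain these ends, with $\partial S_0$ and $S_0\cap Y$ finite. Both $S\cup S_0$ and $\overline S\cup S_0$ have their boundary inside $\partial S_0$. Since $Y$ is well-linked, one of them contains only finitely many points of $Y$.

(ii) *Every large set $Z$ contains large sets $Z_1<Z_2<\cdots$.*

Take the first $x\in Z$ with $\rho(Z_{\le x})\ge\rho(Z_{>x})$. Then $Z_{\le x}$ is large, and hence so is $Z_{<x}$. By the choice of $x$, we have $\rho(Z_{\ge x})\ge\rho(Z_{<x})$. So $Z_{\ge x}$ is large too, and we repeat the argument inside it.

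*Germs.* A *ray* is a strictly monotone sequence $x_1,x_2,\dots$ indexed by the standard positive integers. A *tail* of it is the convex hull of $\{x_i,x_{i+1},\dots\}$ for some $i$. Two rays are equivalent if every tail of either contains a tail of the other. The equivalence classes are *germs*. Distinct germs have disjoint tails. Within a tail, *before* and *beyond* refer to the direction of the ray.

A germ *lies in* a set if one of its tails does. It is *essential* if each of its tails contains a large set. By (ii), every large set contains a ray of an essential germ.

A map $f$ is *active* at a germ $\alpha$ if every tail of $\alpha$ meets $\operatorname{dom}f$. Its *level* at $\alpha$ is the largest $j$ such that $\kappa_1,\dots,\kappa_{j-1}$ are constant on some tail. In such a tail, $\alpha$ has a ray $x_1,x_2,\dots$ in $\operatorname{dom}f$ on which $\kappa_j$ is strictly monotone. The image of this ray is a ray, and we denote its germ by $f(\alpha)$.

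If $x\in\operatorname{dom}f$ lies between $x_i$ and $x_{i'}$, where $1<i<i'$, then $f(x)$ lies between $f(x_{i-1})$ and $f(x_{i'+1})$. This gives:

(iii) *Every tail of $f(\alpha)$ contains the image of some tail of $\alpha$.*

In particular, $f(\alpha)$ does not depend on the ray, and $f^{-1}(f(\alpha))=\alpha$.

*Orbits are bounded.* Join $\alpha$ to $f(\alpha)$ whenever $f$ is active at $\alpha$. We call the components of this graph *orbits*. Suppose that an orbit contains a path of $p$ distinct germs. Take disjoint tails of them. By (iii), between any two consecutive tails we can choose a link with both ends beyond any finitely many given points of these tails. Choosing links column by column gives a $(p,m)$-grid, a contradiction. So every orbit has at most $N:=(2c+1)^p$ germs.

*An extremal orbit.* A *morphism* between orbits is a function $\phi$ with the following property. Whenever $f$ is active at $\beta$, it is active at $\phi(\beta)$ with no greater level, and $\phi(f(\beta))=f(\phi(\beta))$.

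A morphism from an orbit to itself has a power that fixes some germ. By connectivity, this power fixes all germs. Hence the morphism is bijective and preserves activity and levels exactly. It follows that if two orbits have morphisms in both directions, then these are isomorphisms.

There are only finitely many orbits up to isomorphism. So we can choose an orbit $O$ with an essential germ $\alpha_0$ such that *every morphism into $O$ from an orbit with an essential germ is an isomorphism*.

Choose pairwise disjoint tails $T^0_\alpha$ for $\alpha\in O$. Make them so short that $T^0_\alpha$ avoids the domains of the maps inactive at $\alpha$, and that each active map of level $j$ has constant $\kappa_1,\dots,\kappa_{j-1}$ on it. By (iii), choose tails $T^0_\alpha\supseteq\dots\supseteq T^N_\alpha$ with $f(T^{i+1}_\alpha)\subseteq T^i_{f(\alpha)}$ for all active $f$.

Let $\beta$ be an essential germ that lies in some $T^N_\alpha$. Every germ of its orbit is reached in fewer than $N$ steps, so it lies in $T^1_{\alpha'}$ for a unique $\alpha'$. Sending it to $\alpha'$ defines a morphism, and thus an isomorphism. Therefore:

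(iv) *The orbit of $\beta$ has exactly one germ $\beta_\alpha$ in each $T^0_\alpha$. The same maps are active at $\beta_\alpha$ and at $\alpha$, with the same levels, and $f(\beta_\alpha)=\beta_{f(\alpha)}$.*

*Cross-sections.* Fix a spanning tree of $O$ rooted at $\alpha_0$. A point $x_{\alpha_0}$ far enough along $\alpha_0$ determines a *cross-section* $(x_\alpha)_{\alpha\in O}$ as follows. For a tree edge from $\alpha$ to $g(\alpha)$, let $\hat x$ be the first point of $\operatorname{dom}g$ at or beyond $x_\alpha$, and put $x_{g(\alpha)}:=g(\hat x)$. By (iii), we can push all $x_\alpha$ into any prescribed tails. We only use cross-sections with $x_\alpha\in T^N_\alpha$ for all $\alpha$.

(v) *In (iv), either every $\beta_\alpha$ lies before $x_\alpha$, or every $\beta_\alpha$ lies beyond $x_\alpha$.*

Consider a tree edge as above, and let $j$ be the level of $g$ at $\alpha$. By (iv), $\beta_\alpha$ has a ray in $\operatorname{dom}g$ whose values of $\kappa_j$ are distinct and differ from $\kappa_j(\hat x)$. A point $x$ of this ray is beyond $x_\alpha$ exactly if it is beyond $\hat x$. The keys of $x$ and $\hat x$ first differ in coordinate $j$. So this happens exactly if $g(x)$ is beyond $g(\hat x)=x_{g(\alpha)}$. This proves (v).

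*The contradiction.* Choose cross-sections $(x_\alpha)$ and $(y_\alpha)$ such that each $y_\alpha$ is beyond $x_\alpha$, and a large set lies between $x_{\alpha_0}$ and $y_{\alpha_0}$. Let $S$ be the union of the closed intervals between $x_\alpha$ and $y_\alpha$. Then $S$ is large. Its complement contains a tail of $\alpha_0$, so it is large too.

Only finitely many edges of $\partial S$ join consecutive points. By (i), there are therefore a germ $\alpha$, a map $f$, and a large set $Z\subseteq S\cap T^N_\alpha\cap\operatorname{dom}f$ with $f(Z)\cap S=\emptyset$. Passing to a large subset, we may assume that $f(Z)$ lies entirely before $x_{f(\alpha)}$ or entirely beyond $y_{f(\alpha)}$. Take an essential germ $\beta$ with a ray in $Z$. Then $\beta$ and $f(\beta)$ lie on opposite sides of one of the two cross-sections. This contradicts (v). ∎

### 3.2 Grids Force Shortcuts

The first lemma will provide the lexicographic maps. It generalizes the fact that two shortest paths which visit two vertices in the same order have equal lengths between them.

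**Lemma 6.** *Let $W$ be an $L$-walk of length at most $d+\ell$ with links $x<y$ and $x'<y'$. Suppose that $x\le x'$ are similar and that $y\le y'$ are similar. Then at least one of the following holds.*

1. *Deleting $W[x,y]$ is legal, and so is deleting $W[x',y']$.*
2. *Replacing either of $W[x,x']$ and $W[y,y']$ by the other is legal.*

*In both cases, $|(y-x)-(y'-x')|\le\ell$.*

*Proof.* Let $u$ be the prefix value of $x$, let $v$ be the value of $W[x,y]$, and let $w$ be the suffix value of $y$. If $uw\in L$, then the first case holds.

Otherwise, let $e$ and $e'$ be the values of $W[x,x']$ and $W[y,y']$. They are idempotent, with $ue=u$ and $e'w=w$. Skipping is impossible, so (C1) gives $uvew\in L$ and (C2) gives $ue'vw\in L$. These are the values of the two modified walks.

The inequality holds because a legal replacement saves at most $\ell$ arcs. ∎

**Lemma 7.** *For every $q$ there are $p,m$ with the following property. Suppose that the diagram of an $L$-walk $W$ contains a $(p,m)$-grid. Then there are ends $x<y$ of chosen links such that $W[x,y]$ can legally be replaced by a walk of length at most $(y-x)/2$. Moreover, there are $q$ consecutive rows that each have two cells at distance at most $y-x$.*

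*Proof.* Put $N:=q+10|M|^4$, $n:=N(N+1)$, $p:=2^{2n+1}$, and $R:=4p$. Let $m$ be large enough for the applications of Ramsey's theorem below.

*Step 1: uniform values.* Each cell has a *lower end*, linked to the previous row, and an *upper end*, linked to the next row. In the first and last rows, we let the two coincide. By Ramsey's theorem, we can discard columns so that the following values depend only on the row and on the kinds of ends involved:

- the prefix and suffix values of an end;
- the value of the subwalk from an end in one cell to an end in a cell of the same row that comes later on $W$.

*Step 2: separated scales.* Call every $(4p+2)$-th column a *marker*. Let $\operatorname{len}_j(i,i')$ be the distance between the leftmost positions of cells $i$ and $i'$ in row $j$. For markers $i<i'<i''<i'''$ and all rows $j,j'$, record whether
$$\operatorname{len}_{j'}(i',i'')\,/\,\operatorname{len}_j(i,i''')$$
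is at most $1/R$, greater than $1$, or neither. By Ramsey's theorem, there are $R+3$ markers on which this record is constant. The outcome "neither" cannot occur: it would make each of the $R$ inner gaps exceed $1/R$ of the outer length, while their sum is at most the outer length.

Take six of these markers $i_1<\dots<i_6$. Put $\lambda_j:=\operatorname{len}_j(i_1,i_6)$ and $\omega_j:=\operatorname{len}_j(i_3,i_4)$. The columns strictly between $i_3$ and $i_4$ form the *window*. The two *flanks* of a row are its parts from $i_2$ to $i_3$ and from $i_4$ to $i_5$. For all rows $j,j'$,
$$R\,\omega_{j'}\le\lambda_j\quad\text{or}\quad\text{both flanks of row $j'$ are longer than }\lambda_j.\tag{1}$$
For $j=j'$, the first alternative holds.

*Step 3: selecting rows.* Pick a row with maximum $\omega_j$, continue in the longer of the two remaining runs of rows, and do this $2n$ times. Fix a row that is still left. At least $n$ picked rows are on one side of it. Discard the other side, and renumber the rows starting from the fixed row.

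Put $\mu(j):=\max_{j'<j}\omega_{j'}$, with $\mu(1):=0$. There are now at least $n$ *records*, that is, rows with $\omega_j\ge\mu(j)$. Split the list of all records greedily into maximal runs in which $R\omega_{j'}\le\lambda_j$ for all members $j,j'$. We claim that there is a set $\mathcal S$ of $N$ rows with one of these properties:

- (a) $\lambda_A\ge R\mu(A')$ for all $A,A'\in\mathcal S$;
- (b) both flanks of every $A\in\mathcal S$ have length at least $R\mu(A)$.

A run with $N$ members gives (a). Otherwise there are more than $N$ runs. Let $A$ be the first row of a run other than the first. Each row $j$ of the preceding run has $R\omega_j\le R\omega_A\le\lambda_A$. By maximality, one of these rows has $R\omega_A>\lambda_j$. By (1), the flanks of $A$ are longer than $\lambda_j$. Also $\lambda_j\ge R\mu(A)$, because the last record before $A$ is in the run of $j$. This gives (b).

Let $u_j,w_j$ be the prefix and suffix values of the lower ends in row $j$. Let $\sigma_j$ be the value from a lower end to the upper end of a later cell. Let $\tau_j$ be the value from an upper end to the lower end of a later cell. By Step 1, $e_j:=\tau_j\sigma_j$ is idempotent, and
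$$u_j\sigma_j\tau_j=u_j,\qquad \sigma_j\tau_jw_j=w_j.\tag{2}$$

Ten rows $A\in\mathcal S$ with $A>q$ agree on the tuple
$$(u_A,\ w_A,\ \tau_{A-1}\cdots\tau_1,\ \sigma_1\cdots\sigma_{A-1}).$$
Write $\prec$ for the order in which rows occur on $W$. By the Erdős–Szekeres theorem, four of the ten, say $A_1<A_2<A_3<A_4$, are monotone with respect to $\prec$. Reversing all arcs and words exchanges (C1) with (C2) and preserves the setup. So we may assume $A_1\prec A_2\prec A_3\prec A_4$.

*Step 4: an accepted value.* For rows $t\le X,Y$, define
$$\Omega(X,t,Y):=u_X\,(\tau_{X-1}\cdots\tau_t)\,(\sigma_t\cdots\sigma_{Y-1})\,w_Y.$$
This will be the value of a walk that leaves $W$ in row $X$, descends to row $t$, and climbs to row $Y$. We decrease $t$ while maintaining
$$\Omega(X,t,A_2)\in L,\qquad t\le X\le A_2,\qquad A_1\preceq X\prec A_3.$$
Initially $X=t=A_2$, so that $\Omega$ is the value of $W$. Suppose $t>1$. Put $r:=t-1$, and write $\Omega(X,t,A_2)=u_XDUw_{A_2}$, where $D$ and $U$ are the two bracketed products. Note that $r\ne A_3$.

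If $r\prec A_3$, then $u_X\in u_{A_1}M=u_{A_3}M\subseteq u_rM$. Write $u_X=u_rg$. By (2),
$$\Omega(X,t,A_2)=(u_r\sigma_r)\,e_r\,(\tau_rgD)\,(Uw_{A_2}).$$
Apply (C1). Copying gives $\Omega(X,r,A_2)\in L$, and we continue. Skipping gives $\Omega(r,r,A_2)\in L$. In that case we stop if $r\prec A_1$, and otherwise we continue with $X:=r$.

If $r\succ A_3$, then $w_{A_2}=gw_r$ for some $g$. By (2),
$$\Omega(X,t,A_2)=(u_XD)\,(Ug\sigma_r)\,e_r\,(\tau_rw_r).$$
Apply (C2). Copying gives $\Omega(X,r,A_2)\in L$, and we continue. Skipping gives $\Omega(X,r,r)\in L$, and we stop.

If we reach $t=1$, we use that $\Omega(X,1,A_2)=\Omega(X,1,A_4)$. In all cases, we obtain rows with $\Omega(X,t,Y)\in L$ in one of three situations:

1. $X\prec A_1\prec Y=A_2$ and $X\le A_2$;
2. $X\prec A_3\prec Y$ and $X,Y\le A_2$;
3. $X\prec A_3\prec Y=A_4$ and $X\le A_2$.

Put $A:=A_2$ in the first two situations and $A:=A_4$ in the third.

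*Step 5: the shortcut.* Start at the lower end $x$ of row $X$ in a middle column of the window. Traverse rows $X-1,\dots,t$, each from an upper end to the lower end of the next cell along $W$. Then traverse rows $t,\dots,Y-1$, each from a lower end to the upper end of the next cell. Change rows through the chosen links, whose ends carry the same vertex.

There are at most $2p$ traversals, so the route stays in the window. It has length at most $2p\,\mu(A)$ and ends at a lower end $y$ of row $Y$. Replacing $W[x,y]$ by it gives the value $\Omega(X,t,Y)$, so the replacement is legal.

In the three situations, $W[x,y]$ contains, respectively:

1. row $A_1$ and a flank of $A_2$;
2. row $A_3$;
3. row $A_3$ and a flank of $A_4$.

Under both (a) and (b), it follows that $y-x\ge R\mu(A)=4p\,\mu(A)$. This proves the length bound. Finally, $y-x\ge\omega_j$ for all $j\le q$, which proves the last assertion. ∎

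### 3.3 The Dynamic Programming Table

A *sequence system* has places $1,\dots,n$. It lists the permitted *states* of each place, the permitted pairs of states for consecutive places, and the *conflicting* pairs of states for any two places. A *run* assigns permitted states to all places so that all consecutive pairs are permitted. The *conflict diagram* of a run has the places as points and a link for each conflict.

**Lemma 8.** *Fix $b\ge2$. Given a sequence system in which no conflict diagram has a well-linked set of size $b$, one can count the conflict-free runs in polynomial time.*

*Proof.* By inclusion–exclusion, the required number is
$$\sum_F(-1)^{|F|}\cdot\#\{\text{runs in which all pairs of }F\text{ conflict}\},\tag{3}$$
where $F$ ranges over the sets of pairs of places. To count each $F$ exactly once, we decompose it in a canonical way.

A *piece* $(S,P,F)$ consists of a set $S$ of places, a set $P\subseteq S$ of at most $b$ *ports*, and a set $F$ of pairs in $S$. Every place of $S$ that is next to a place outside $S$ must be a port. Hence there are only $n^{O(b)}$ choices of $(S,P)$. The edges of the piece are the pairs in $F$ and the pairs of consecutive places in $S$. For $A\subseteq P$, put
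$$\theta(A):=\min\{(n+1)|\partial X|+|X| : X\subseteq S,\ X\cap P=A\},$$
where $\partial$ is taken in the piece. By submodularity of cuts, the minimizer $X_A$ is unique. We call $\theta$ the *profile* of the piece. There are $n^{O(2^b)}$ profiles.

Decompose a piece by the first applicable rule.

1. If $S=P$, stop.
2. If $|P|<b$, add the first place of $S\setminus P$ to $P$.
3. Take the lexicographically first $A\subseteq P$ with $|\partial X_A|<\min\{|A|,|P\setminus A|\}$. Split the piece into $X_A$ and $S\setminus X_A$. Each side keeps its old ports and gains its ends of the cut edges as ports.

In rule 3, both sides are nonempty and have fewer than $b$ ports. Call a piece *good* if this recursion never gets stuck. If it gets stuck, then the ports of some piece form a well-linked set of size $b$. This set is also well-linked in every conflict diagram that contains $F$. So only sets $F$ for which $(\{1,\dots,n\},\emptyset,F)$ is good contribute to (3).

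For an assignment $\varphi$ of states to $P$, define
$$T[S,P,\varphi,\theta]:=\sum_F(-1)^{|F|}\,\nu(S,\varphi,F).$$
The sum is over all $F$ for which $(S,P,F)$ is good and has profile $\theta$. The number $\nu(S,\varphi,F)$ counts the assignments to $S$ that extend $\varphi$, use only permitted states and permitted consecutive pairs, and make all pairs of $F$ conflict.

The table has polynomial size. We fill it by increasing $|S|$, and for equal $|S|$ by decreasing $|P|$.

Entries under rule 1 are computed by brute force. Under rule 2, the profile with the extra port determines the profile without it. So we add up the appropriate entries over all states of the extra port.

Under rule 3, enumerate the side $X$, the fewer than $b$ cut edges, the states of all ports, and the profiles $\theta_1,\theta_2$ of the two sides. These data determine the profile of the whole piece:
$$\theta(A)=\min\bigl\{\theta_1(A_1)+\theta_2(A_2)+(n+1)\,\gamma(A_1\cup A_2)\bigr\}.$$
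Here $A_1,A_2$ range over sets of ports of the two sides with $(A_1\cup A_2)\cap P=A$, and $\gamma(A_1\cup A_2)$ counts the cut edges with exactly one end in $A_1\cup A_2$.

From $\theta$ we read off the set $A$ that rule 3 selects. By uniqueness, $X=X_A$ holds exactly if $X\cap P=A$ and $\theta(A)=(n+1)|\partial X|+|X|$. Keep a choice if it passes this test, its cut pairs of consecutive places have permitted states, and its cut pairs from $F$ conflict. It then contributes the product of the two smaller entries, with a factor $-1$ for each cut pair from $F$. Every term in the definition of $T$ arises exactly once.

The sum (3) is the sum of the entries with $S=\{1,\dots,n\}$ and $P=\emptyset$. All numbers have polynomially many bits. ∎

### 3.4 Putting the Pieces Together

We may assume $d\le k<|V(G)|$. Put
$$\ell:=\max\{1,k-d\},\qquad B:=4\ell,\qquad K:=2\ell B.$$
We try each possible length, so suppose that we seek a path of length exactly $k\le d+\ell$. Append a nonempty unlabelled path to $z$, and adjust $z$, $k$, $d$, and $\mathcal A$, so that $B$ divides $k$ and $z$ has no outgoing arc.

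We cut a walk $W$ of length $k$ into the *blocks* $W[jB,(j+1)B]$. The positions of block $j$ are $jB,\dots,(j+1)B-1$.

A walk with slack can intersect itself in a complicated way on short stretches. To obtain a bound $b$ that does not depend on $\ell$, we isolate a few blocks and treat their vertices by color-coding.

**Annotated walks.** Fix a coloring $\chi\colon V(G)\to\{0,\dots,K\}$. An *annotated walk* consists of an $L$-walk $W$ of length $k$ accepted by $\mathcal A$, a set of at most $2\ell$ *special* blocks, and a companion $L$-walk $W'$. The other blocks are *ordinary*. A position is special or ordinary according to its block. We require the following.

- The $i$-th special position of $W$ carries a vertex of color $i$.
- The walk $W'$ consists of $k/B$ blocks of length at most $B$, and its ordinary blocks equal those of $W$.
- In $W'$, no ordinary block and no pair of consecutive ordinary blocks can legally be replaced by a shorter walk.

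Since $W'$ has length at least $k-\ell$, each of its blocks has length at least $3\ell$. The last requirement therefore implies:

$(\star)$ *If $x<y$ are ordinary positions of $W'$ with $y-x\le2\ell$, then $W'[x,y]$ cannot legally be replaced by a shorter walk.*

**Conflicts.** A vertex *threatens* an ordinary block if some walk with the same ends, length, and value as the block visits this vertex before its last position. We call such a walk a *witness*. A block is *dirty* if one of its positions carries a vertex of nonzero color.

After the positions of each block, we insert $K$ extra places. These are the *slots* of the block, numbered in decreasing order $K,\dots,1$. There are two kinds of conflict.

- **(A)** Two ordinary positions conflict if they carry the same vertex.
- **(B)** The $i$-th special position conflicts with slot $i$ of every dirty ordinary block that its vertex threatens.

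Annotated walks are described by a sequence system of polynomial size whose places are the positions and slots. A state holds:

- the current arc of $W$, a state of $\mathcal A$, and the number of special positions so far;
- the value and dirtiness of the part of the block read so far;
- whether the whole block is special, and whether it is dirty;
- the ends, value, prefix value, and suffix value of the block, in both $W$ and $W'$.

Slots pass this information on. Every requirement can be checked on one state or on two consecutive states, using reachability in $G\times M$. Whether two places conflict depends only on their states. Every annotated walk gives a run, and every run comes from an annotated walk with the same conflicts.

**Lemma 9.** *In $2^{O(\ell^3)}|I|^{O(1)}$ time, one can compute a family of colorings with the following property. A solution of length $k$ exists if and only if some coloring of the family admits a conflict-free annotated walk.*

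*Proof.* Consider a conflict-free annotated walk. Its special vertices have distinct colors, and its ordinary vertices are distinct by (A). If a special vertex occurred in an ordinary block, then this block would be dirty and threatened by it, contrary to (B). The last vertex $z$ occurs only once. So $W$ is a path.

Conversely, let $W$ be a solution, and start with $W':=W$. While the last requirement fails, perform an offending replacement. Cut the new part into the same number of blocks, each of length at most $B$, and declare these blocks special. Each round shortens $W'$, so at most $2\ell$ blocks become special.

Suppose that two $L$-walks of length $k$ visit the same vertex with the same prefix value, at positions $y<y'$. Splicing them gives an $L$-walk of length $k-(y'-y)$, so $y'-y\le\ell$. Hence a vertex threatens at most $2|M|$ blocks.

It suffices to give the $i$-th special vertex color $i$, and to give color $0$ to all vertices of the ordinary blocks that special vertices threaten. These demands are consistent because $W$ is a path. They concern at most $h:=K+2|M|KB=O(\ell^3)$ vertices.

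By [17], we can compute in $2^{O(h)}|I|^{O(1)}$ time a family of functions $V(G)\to\{1,\dots,h\}$ such that each set of at most $h$ vertices is mapped injectively by one of them. Compose these with all functions $\{1,\dots,h\}\to\{0,\dots,K\}$ that take each nonzero value at most once. There are at most $(h+1)^K$ such functions. ∎

**Lemma 10.** *There is a number $b$, depending only on $L$, such that no conflict diagram of an annotated walk has a well-linked set of size $b$.*

*Proof.* By Lemma 5, it suffices to split the conflicts into boundedly many lexicographic maps and to exclude a grid of some fixed size.

*Conflicts of kind (A).* Write such a conflict as a link $x<y$ of $W'$, and put $o:=y-x$. Classify it by the colors that Lemma 4 gives to $x$ and $y$ in $W'$, and by the parities of $\lfloor o/\ell\rfloor$ and $\lfloor x/\ell\rfloor$. Give it the key
$$\bigl(-\lfloor o/\ell\rfloor,\ \lfloor x/\ell\rfloor,\ -o,\ x\bigr).$$
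Take two conflicts $(x,y)$ and $(x',y')$ of one class, and consider the first coordinate in which their keys differ.

1. In the first coordinate: then $|o-o'|>\ell$. By Lemma 6, $x,x'$ and $y,y'$ are in strictly opposite orders. The conflict with larger $o$ has smaller $x$.
2. In the second: then $|x-x'|>\ell>|o-o'|$, so the orders agree.
3. In the third: then $|x-x'|<\ell$, $|y-y'|<2\ell$, and $o\ne o'$. Both cases of Lemma 6 would contradict $(\star)$. So the orders are strictly opposite, as in the first case.
4. In the fourth: then $o=o'$, so the orders agree.

Thus $x\mapsto y$ is a lexicographic map on each class.

*Conflicts of kind (B).* Consider a conflict between a special position $x$ of $W$ and a slot of block $j$. Fix a witness. When substituted into $W$, it visits the vertex of $x$ at a position $y$ of block $j$. This position splits the value of the block as $g'g''$. Put $o:=jB-x$, so that $o\le y-x<o+B$.

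Apply Lemma 4 to the arcs of $W$ and, separately, to the sequence of its block values. Classify the conflict by:

- the color of $x$ and the color of block $j$;
- the pair $(g',g'')$ and the sign of $y-x$;
- the parity of $\lfloor o/(2B)\rfloor$ and the residue of $j$ modulo $3$.

Give it the key $(-\lfloor o/(2B)\rfloor,\ j,\ x,\ 0)$. Again compare two conflicts of one class.

If $j=j'$, then their positions and their slots are in opposite orders, by the numbering of the slots. The conflict with larger $o$ has smaller $x$.

If $j\ne j'$, substitute both witnesses. In the resulting $L$-walk, $x,x'$ are similar, and so are $y,y'$. If the first coordinates of the keys differ, then $|o-o'|>2B$, and so $|(y-x)-(y'-x')|>\ell$. By Lemma 6, the orders are strictly opposite, and the conflict with larger $o$ has smaller $x$. If the first coordinates agree, then $|o-o'|<2B$ and $|j-j'|\ge3$, so the orders agree.

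Thus each class is a lexicographic map, with signs $-,+,-$ in the first three coordinates.

*Excluding a grid.* Let $(p_0,m_0)$ come from Lemma 7 with $q=1$, and let $(p_1,m_1)$ come from it with $q=p_0$. Suppose that the conflict diagram contains a $(p_1+2,m)$-grid, where $m$ is a sufficiently large constant. From now on, a block includes its slots.

Treat the rows one at a time. If some block meets many cells of a row, then many cells lie among its positions, or many lie among its slots. Keep only their columns. Otherwise, keep a sparse set of columns so that any two cells of the row are separated by a whole block. In this case, call the row *spread*.

An inner row cannot have all its cells among the slots of one block. To see this, take three of its cells. The outer two are linked to special positions in the previous row. The middle one is linked to a special position in the next row. By the numbering of the slots, this position lies between the other two. That is impossible, since rows are disjoint intervals.

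Delete the first and last rows. Now every row in which a chosen link ends at a slot is spread.

Suppose that some $p_0$ consecutive rows are joined only by links of kind (A). They give a grid in the diagram of $W'$. Lemma 7 yields ordinary positions $x<y$ and a legal replacement that saves at least $(y-x)/2$ arcs. Then $y-x\le2\ell$, contrary to $(\star)$. So among any $p_0$ consecutive rows, one is spread.

We now turn the conflicts of kind (B) into actual repetitions of vertices. Discard the first and last columns. Every block that meets a remaining cell of a spread row lies inside that row, so we can enlarge these cells to unions of blocks. Group the columns into consecutive pairs. Between rows $j$ and $j+1$, keep the link in the first column of each pair if $j$ is odd, and the link in the second column if $j$ is even. Merge each pair into one column.

A block with a slot at the end of a kept link now contains no other end of a kept link. So we can substitute all the corresponding witnesses into $W$ simultaneously. The result is an $L$-walk of length $k$ whose diagram contains a $(p_1,m_1)$-grid. In each spread row, the cells are still at least $B$ apart.

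Apply Lemma 7 with $q=p_0$. One of the $q$ consecutive rows is spread, so $y-x\ge B$. The replacement saves at least $B/2>\ell$ arcs, a contradiction. ∎

*Proof of Theorem 1(1).* For each possible length and each coloring from Lemma 9, build the sequence system. By Lemmas 8 and 10, we can count its conflict-free runs in polynomial time, with an exponent that depends only on $L$. Answer yes if some count is positive. Correctness and the running time follow from Lemma 9. ∎

*Proof of Corollary 2.* For the first problem, let $(s_i,z_i)$ be the terminal pairs, and leave all arcs unlabelled. Add an arc with letter $a_i$ from $z_i$ to $s_{i+1}$ for each $i<r$. Take $s=s_1$, $z=z_r$, and $L=\{a_1\cdots a_{r-1}\}$. Since $L$ is finite, the premises of (C1) and (C2) force $e=1$, and copying is trivial.

For the second problem, first turn each time-edge into two opposite arcs. The automaton $\mathcal A$ remembers the last time stamp, checks the waiting time, and resets at the added arcs.

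For the third problem, $M$ is a group, and its only idempotent is $1$. ∎

## 4 Hardness

We use the standard construction with one chain of variable gadgets and one chain of clause gadgets, as in the reduction for restless paths in [9].

*Proof of Theorem 1(2).* By reversing arcs and words, we may assume that (C1) fails. Choose words $\hat u,\hat e,\hat v,\hat w$ whose values satisfy
$$e^2=e,\qquad uevw\in L,\qquad uew\notin L,\qquad uevew\notin L.$$
The word $\hat e$ is nonempty. Take a 3-CNF formula with $n$ variables and $m$ clauses. Create vertices $a_0,\dots,a_n$ and $b_0,\dots,b_m$, and a vertex $(\lambda,j)$ for each literal $\lambda$ and each $j\in\{1,\dots,m\}$. Add the following directed paths, all with new inner vertices.

- For each literal $\lambda$ of variable $i$, join $a_{i-1},(\lambda,1),\dots,(\lambda,m),a_i$ consecutively by paths spelling $\hat e$. Put $D:=n(m+1)|\hat e|$.
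- For each literal $\lambda$ of clause $j$, add unlabelled paths of length $D+1$ from $b_{j-1}$ to $(\lambda,j)$ and from $(\lambda,j)$ to $b_j$.
- Add a *bridge* from $a_n$ to $b_0$ that spells $\hat v$. Pad it with unlabelled arcs to a length $C>D+2m(D+1)$.
- Add a path spelling $\hat u\hat e$ from $s$ to $a_0$, and a path spelling $\hat w$ from $b_m$ to $z$.

Put $k:=|\hat u\hat e|+D+C+2m(D+1)+|\hat w|$.

An $s$-$z$ walk that avoids the bridge has value $uew\notin L$. A walk that uses it twice is longer than $k$. So an $L$-walk of length at most $k$ uses the bridge exactly once. After the bridge, it uses no variable gadget, since its value would then be $uevew$. It therefore spends exactly $2m(D+1)$ arcs between $b_0$ and $b_m$. This leaves at most $D$ arcs between $a_0$ and $a_n$, so that part uses no clause gadget.

Hence $d=k$. A shortest $L$-walk chooses one literal of each variable, which we regard as false, and then one literal of each clause. It is a path exactly if no literal chosen for a clause is false. Such a path exists if and only if the formula is satisfiable. ∎

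## 5 Conclusion

For every regular language, the walk distance either supports a fixed-parameter algorithm or leaves the problem NP-hard at parameter zero. Two implications in the syntactic monoid decide which case holds. Several questions remain open.

- What is the classification if every arc must carry a letter, or if the graph is undirected? Our algorithm applies in both settings, but further languages may become tractable.
- Can the dependence on $k-d$ be made single-exponential, and how does the exponent of $|I|$ grow with $|M|$? A finitary proof of Lemma 5 would give a first bound on this exponent.
- Which infinite families of languages admit one common exponent? By [20], restless paths above the temporal distance admit one for all lifetimes. Disjoint paths do not, unless FPT = W[1].
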